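\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\vol}{\mathrm{vol}}
\newcommand{\p}{\mathbb{P}}

\title{A short proof that weak expanders have many strong orientations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Aksoy and Horn proved that almost every orientation of an $n$-vertex graph is strongly connected, provided that the minimum degree is at least $(1+\alpha)\log_2 n$ and the Cheeger constant exceeds $\xi\frac{\log_2\log_2 n}{\log_2 n}$, where $\alpha>0$ and $\xi>4$. We give a one-page proof of their theorem, including its explicit probability bound. Following an idea of Kesten, we replace their enumeration of trees by the fact that a random subgraph has at most $n$ components. The proof needs only a Cheeger constant of at least $6/\log_2 n$, so it also removes the $\log_2\log_2 n$ factor separating the theorem from their lower bound construction. \\

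\noindent \textbf{Key words.} strong orientations, Cheeger constant, percolation \\

\noindent \textbf{AMS subject classifications.} 05C20, 05C40, 05C80
\end{abstract}

\section{Introduction}

An orientation of a graph is {\em strong} if each vertex can be reached from every other along a directed path. By a theorem of Robbins \cite{robbins}, a graph has such an orientation exactly when it is $2$-edge connected. It is much harder to say how many there are. Their number is the value $T(G;0,2)$ of the Tutte polynomial \cite{vergnas}, and computing it is $\#P$-hard \cite{vertigan}, although it can be approximated efficiently for dense graphs \cite{afw}.

One may ask instead for conditions under which nearly all orientations are strong. In a {\em random orientation}, the direction of each edge is chosen by an independent fair coin. Aksoy and Horn showed that logarithmic minimum degree and a little expansion suffice, however irregular the graph may be.

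\begin{theorem}[Aksoy and Horn \cite{ah}] \label{thm:ah}
Let $\alpha>0$ and $\xi>4$. There is an integer $N_0=N_0(\alpha,\xi)$ with the following property. If a graph $G$ on $n\geq N_0$ vertices has minimum degree $\delta$ and Cheeger constant $\Phi$ satisfying
\[
\delta\geq(1+\alpha)\log_2 n \qquad\text{and}\qquad \Phi>\xi\cdot\frac{\log_2\log_2 n}{\log_2 n},
\]
then a random orientation of $G$ fails to be strong with probability at most $\displaystyle\frac{1+4\alpha\log_2 n}{\alpha n^{\alpha}\log_2 n}$.
\end{theorem}

The proof in \cite{ah}, which is the only one we know of, is a union bound over connected vertex sets. Most of it is spent on enumerating these sets through their rooted spanning trees. The trees are encoded by Dyck paths, and the resulting nested sum is collapsed by an optimization over the vertex degrees in three cases. For the related question of when a random subgraph of a sparse graph is connected, see Joos \cite{joos} and Diskin and Geisler \cite{dg}. Their arguments also count connected sets or trees in several ranges of sizes, and they require control of the maximum degree.

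In this paper we keep the union bound of Aksoy and Horn, but enumerate nothing. We compare the term belonging to a set $X$ with the probability that $X$ is a component of an auxiliary random subgraph, and these probabilities add up to at most $n$. This device comes from percolation theory and goes back to Kesten \cite{kesten}. The closest use of it that we know is by Chen and Peres \cite[Lemma~2.1]{cp}, who combine it with an isoperimetric inequality to bound the number of connected sets with a given boundary size. Here it gives the following estimate.

\begin{theorem} \label{thm:main}
Let $G$ be an $n$-vertex graph whose minimum degree $\delta$ and Cheeger constant $\Phi$ satisfy $\delta\Phi\geq 6$. Then a random orientation of $G$ fails to be strong with probability at most
\[
2n\left(\frac12\right)^{\delta}+18n\left(\frac49\right)^{\delta}.
\]
\end{theorem}

Theorem \ref{thm:ah} follows by substitution, with a weaker hypothesis and an absolute constant $N_0$.

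\begin{corollary} \label{cor:main}
Let $\alpha>0$ and $n\geq 2^{19}$. If an $n$-vertex graph has $\delta\geq(1+\alpha)\log_2 n$ and $\Phi\geq 6/\log_2 n$, then its random orientation fails to be strong with probability at most $4n^{-\alpha}$.
\end{corollary}

Section \ref{tools} fixes notation and proves the one lemma we need. Section \ref{discussion} comments on sharpness and is not used elsewhere. Section \ref{proof} proves the three statements above.

\section{Main Tool and Notation} \label{tools}

As in \cite{ah}, graphs are finite and simple. For $X\subseteq V(G)$, write $\overline{X}=V(G)\setminus X$, let $e(X,\overline{X})$ count the edges with exactly one end in $X$, and let $\vol(X)$ be the sum of the degrees of the vertices of $X$. We abbreviate $\vol(V(G))$ to $\vol(G)$. For a graph without isolated vertices, the {\em Cheeger constant} is
\[
\Phi=\min_{\emptyset\neq X\subsetneq V(G)}\frac{e(X,\overline{X})}{\min(\vol(X),\vol(\overline{X}))}.
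\]
A vertex set is {\em connected} if it is nonempty and induces a connected subgraph of $G$. The following is Kesten's argument \cite{kesten,cp}, in the form we need.

\begin{lemma} \label{lem:perc}
For every $n$-vertex graph $G$,
\[
\sum_{X \text{ connected}}\left(\frac14\right)^{|X|-1}\left(\frac34\right)^{e(X,\overline{X})}\leq n.
\]
\end{lemma}

\begin{proof}
Form a spanning subgraph $H$ of $G$ by keeping each edge independently with probability $1/4$. For each connected set $X$, fix one spanning tree of $G[X]$. The term indexed by $X$ is the probability that $H$ contains all $|X|-1$ edges of this tree and no edge between $X$ and $\overline{X}$. When this happens, $X$ is the vertex set of a component of $H$. So the sum is at most the expected number of components of $H$, which is at most $n$.
\end{proof}

\section{Discussion of Theorems \ref{thm:ah} and \ref{thm:main}} \label{discussion}

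Two constructions of Aksoy and Horn show that the hypotheses of Corollary \ref{cor:main} leave little room for improvement. The first has $\delta=\log_2 n$ and $\Phi\geq 1/4$ \cite[Proposition~1]{ah}. The second, for any fixed integer $c>1$, has $\delta\geq\frac{c}{2}\log_2 n$ and $\Phi=\Omega(1/\log_2 n)$ \cite[Proposition~2]{ah}. In both, a random orientation fails to be strong with probability at least $1-1/e-o(1)$. Hence one cannot take $\alpha=0$, and for each fixed $\alpha>0$ the condition $\Phi\geq 6/\log_2 n$ is optimal up to a constant factor.

As in \cite{ah}, there is a spectral version. The second smallest eigenvalue $\lambda_1$ of the normalized Laplacian satisfies $\lambda_1\leq 2\Phi$ \cite[Lemma~2.1]{chung}, so in Corollary \ref{cor:main} it is enough to assume $\lambda_1\geq 12/\log_2 n$.

Finally, the leading term in Theorem \ref{thm:main} cannot be lowered.

\begin{proposition} \label{prop:lower}
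Let $G$ be a $\delta$-regular graph on $n$ vertices, with $\delta\geq1$, and put $\mu=2n2^{-\delta}$. A random orientation of $G$ fails to be strong with probability at least $\mu-\mu^2/2$.
\end{proposition}

\begin{proof}
Let $A_v$ be the event that $v$ is a source or a sink, so that $\p(A_v)=2^{1-\delta}$. For $u\neq v$ we have $\p(A_u\cap A_v)=2^{2-2\delta}$. Indeed, the events are independent if $u$ and $v$ are not adjacent, and otherwise exactly two orientations of the $2\delta-1$ edges meeting $\{u,v\}$ realize both. Bonferroni's inequality gives $\p(\bigcup_v A_v)\geq\mu-\binom{n}{2}2^{2-2\delta}\geq\mu-\mu^2/2$.
\end{proof}

Thus, for regular graphs satisfying the hypotheses of Corollary \ref{cor:main} with $\alpha$ fixed, the proportion of orientations that are not strong is $(2+o(1))n2^{-\delta}$.

\section{Proof of Theorems \ref{thm:ah} and \ref{thm:main}} \label{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
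Let $\mathcal{C}$ be the family of connected sets $X$ with $\vol(X)\leq\vol(G)/2$. An orientation that is not strong has two distinct strong components, one that no edge enters and one that no edge leaves. Both are connected in $G$, and they are disjoint, so at least one of them lies in $\mathcal{C}$. For a fixed set $X$, the probability that no edge enters it or no edge leaves it is at most $2\cdot 2^{-e(X,\overline{X})}$. Therefore
\begin{equation} \label{eq:union}
\p(\text{not strong})\leq 2\sum_{X\in\mathcal{C}}2^{-e(X,\overline{X})}.
\end{equation}
Single vertices contribute at most $2n2^{-\delta}$ to the right-hand side.

Now let $X\in\mathcal{C}$ have $k\geq2$ vertices, and let $m=e(X,\overline{X})/k$ be the average number of neighbors that a vertex of $X$ has in $\overline{X}$. Since $e(X,\overline{X})\geq\Phi\vol(X)\geq\Phi\delta k$, we have $m\geq6$. Since each vertex of $X$ has at most $k-1$ neighbors in $X$, we also have $m+k-1\geq\delta$. Hence
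\[
e(X,\overline{X})=mk=2(m+k-2)+(m-2)(k-2)\geq 2(\delta-1)+4(k-2).
\]
As $(2/3)^4<1/4$, it follows that
\[
\left(\frac23\right)^{e(X,\overline{X})}\leq\left(\frac49\right)^{\delta-1}\left(\frac14\right)^{k-2}=9\left(\frac49\right)^{\delta}\left(\frac14\right)^{k-1}.
\]
Multiplying by $(3/4)^{e(X,\overline{X})}$ gives
\[
2^{-e(X,\overline{X})}\leq 9\left(\frac49\right)^{\delta}\cdot\left(\frac14\right)^{|X|-1}\left(\frac34\right)^{e(X,\overline{X})}.
\]
By Lemma \ref{lem:perc}, the sets with at least two vertices therefore contribute at most $18n(4/9)^{\delta}$ to the right-hand side of (\ref{eq:union}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main} and Theorem \ref{thm:ah}]
The hypotheses of the corollary give $\delta\Phi\geq6$ and $\delta\geq19$. Since $9(8/9)^{19}<1$, Theorem \ref{thm:main} yields
\[
\p(\text{not strong})\leq 2n2^{-\delta}\left(1+9\left(\frac89\right)^{\delta}\right)\leq 4n2^{-\delta}\leq 4n^{-\alpha}.
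\]
For Theorem \ref{thm:ah}, take $N_0=2^{19}$. For $n\geq N_0$ we have $\xi\log_2\log_2 n>6$, so the corollary applies, and
\[
\p(\text{not strong})\leq 4n^{-\alpha}<\frac{1+4\alpha\log_2 n}{\alpha n^{\alpha}\log_2 n}. \qedhere
\]
\end{proof}

\end{document}
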